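\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otr}{\operatorname{0-tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\cinf}{C^\infty}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\begin{document}
\title[Compactness of isoresonant surfaces]{Compactness of Isoresonant Surfaces via the Wave Trace}
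\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borthwick and Perry that isoresonant surfaces with a
common hyperbolic neighborhood of infinity form a compact set. The proof uses the wave trace
at small times, and needs no uniformization, zeta function, or determinant of the Laplacian.
It also gives isophasal compactness in dimension three without a sign condition on the curvature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro.sec}

Two surfaces of infinite area can have the same resonances without being isometric
\cite[Remark~2.15]{GZ:1997}. As for closed manifolds, one therefore asks whether the metrics
with given spectral data form a compact set. Osgood-Phillips-Sarnak \cite{OPS} proved this for
closed isospectral surfaces. Borthwick-Judge-Perry \cite{BJP} carried their method over to
compactly supported conformal deformations of surfaces of infinite area, and Borthwick-Perry
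\cite{BP} treated arbitrary changes of metric and topology within a compact set.
Albin-Aldana-Rochon \cite{AAR} later allowed cusps and boundaries, by a reduction to \cite{BP}
and \cite{OPS}.

These proofs prevent collapse by means of uniformization and the determinant of the Laplacian.
In \cite{BP} this involves the Selberg zeta function, a Polyakov formula, a bound on the bottom
of the spectrum, uniform heat kernel and resolvent estimates, and a Trudinger inequality. In
this note we prove the main theorem of \cite{BP} without any of these tools.

Let $(X,g)$ be a connected surface that is conformally compact and hyperbolic near infinity.
Thus $X$ is the interior of a compact surface with boundary defining function $\rho$, the metric
$\rho^2g$ extends to a smooth metric up to the boundary, and the curvature of $g$ is $-1$ outside
a compact set. With $\Delta\ge 0$ the Laplacian, the resolvent $R_X(s):=(\Delta-s(1-s))^{-1}$
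continues meromorphically to $\bbC$ \cite{MM, GZ:1995}. Its poles, each repeated according to the
rank $m_X(\zeta)$ of the residue, form the \emph{resonance set} $\calR_X$.

Fix one such surface $(X_0,g_0)$, hyperbolic outside a nonempty compact set $K_0$. We write
$\calM=\calM(X_0,g_0,K_0)$ for the class of such surfaces $(X,g)$ for which $X-K$ is isometric to
$X_0-K_0$ for some compact $K\subset X$. For each member we choose an isometry and use it to
identify $X-K$ with $X_0-K_0$.

\begin{theorem}[{Borthwick-Perry \cite[Thm.~1.1]{BP}}]\label{2d.thm}
A collection $\calA\subset\calM$ of surfaces with the same resonance set is compact in the $\cinf$
topology. That is, every sequence in $\calA$ has a subsequence $(X_k,g_k)$ for which there are
$(X,g)\in\calM$ and diffeomorphisms $\varphi_k:X\to X_k$, equal to the identity outside a fixed
compact set, such that $\varphi_k^*g_k\to g$ in $\cinf$.
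\end{theorem}

Since $\calA$ is an arbitrary subcollection, compactness is meant here, as in \cite{BP}, in the
sense of convergent subsequences. We also check in \S\ref{closed.sec} that the limit has the same
resonances, so that a full isoresonant class contains its limits.

The proof runs as follows. Capping off the ends produces closed surfaces whose wave traces agree
for $0<t<1$. Let $\kappa$ be the Gaussian curvature of one of them, and let
$\Lambda:=\max(1,\sup|\kappa|)$. The wave trace and the heat invariants give
$$
\inj\ge c\Lambda^{-1/2},\qquad \norm{\nabla^k\kappa}_2\le C_k\Lambda^{k/2}.
$$
Morrey's inequality on a ball of radius $c\Lambda^{-1/2}$ then gives $\Lambda\le C\Lambda^{3/4}$,
and all the required bounds follow.

The closest earlier work is that of Li-Wu-Zhou \cite{LWZ}, who proved compactness for closed
isospectral $3$-manifolds. Two ideas used here are due to them. One is that a shortest closed
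geodesic lying below the conjugate radius makes the wave trace singular, however degenerate it
may be. Lemma~\ref{loop.lemma} is the two-dimensional form of \cite[Thm.~4.1]{LWZ} and follows the
same plan. The other is to apply Morrey's inequality at the scale of the maximum curvature
\cite[\S2]{LWZ}. Earlier, Melrose had observed that planar domains cannot pinch because the
singularity of the wave trace at $t=0$ is isolated (see \cite{DH}). Our capping construction is a
variant of the doubling in \cite{BP}.

Beyond adapting these ideas to resonances, we simplify the curvature estimates by using Hamilton's
interpolation inequality \cite{Ham:1982}, whose constant does not depend on the metric. It bounds
every derivative of $\kappa$ in $L^2$ by a power of $\Lambda$, with no Sobolev constant involved.
This one induction replaces the bootstrap of \cite{BP}, and also the compactness theorem of
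Anderson \cite{Anderson} on which \cite{LWZ} relies.

With small changes the argument works in dimension three, where $\calM$ is defined in the same way.

\begin{theorem}\label{3d.thm}
If $\dim X_0=3$ and the members of $\calA\subset\calM$ have the same scattering phase, then $\calA$
is compact in the sense of Theorem~\ref{2d.thm}.
\end{theorem}

This is \cite[Thm.~1.2]{BP} with the hypothesis of negative curvature removed. We do not consider
the finiteness theorem of \cite{BP} for dimensions four and higher.

In \S\ref{wave.sec} we pass from resonances to the wave traces of closed surfaces, and in
\S\ref{loop.sec} we extract the heat invariants and the bound on the injectivity radius.
Theorem~\ref{2d.thm} is proven in \S\ref{cpt.sec}, using curvature estimates that are postponed to
\S\ref{curv.sec}. Theorem~\ref{3d.thm} is proven in \S\ref{3d.sec}.

\section{Resonances and the wave trace}\label{wave.sec}

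Set $P:=\Delta-\frac14$. The wave trace of $X\in\calM$ is the distribution
$$
\Theta_X(t):=\otr\cos\bigl(t\sqrt P\,\bigr).
$$
The $0$-trace is the finite part, as $\vep\to0$, of the integral of the kernel along the diagonal
over $\{\rho\ge\vep\}$. Near infinity we use the same geodesic defining function $\rho$ for all of
$\calM$. For a closed surface $M$, we write $\Theta_M$ for the ordinary distributional trace.

Our only input from scattering theory is the following result, which is also used in \cite{BP}. Let
$S_X(s)$ be the scattering matrix, let $H_X(s)$ be the Hadamard product over $\calR_X$, and put
$\Upsilon_X(s):=(2s-1)\otr[R_X(s)-R_X(1-s)]$.

\begin{theorem}[{Borthwick \cite[Lemma~7.1, Prop.~7.2, \S8]{Borthwick}}]\label{scat.thm}
For $X,X'\in\calM$, the determinant $\tau(s):=\det S_X(s)S_{X'}(s)^{-1}$ satisfies
\begin{gather}
\Upsilon_X(s)-\Upsilon_{X'}(s)=-\del_s\log\tau(s),\label{bk}\\
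\tau(s)=e^{q(s)}\,\frac{H_X(1-s)\,H_{X'}(s)}{H_X(s)\,H_{X'}(1-s)},\label{factor}
\end{gather}
with $q$ a polynomial. Moreover,
\begin{equation}\label{stone}
\Theta_X(t)=\frac1{4\pi}\int_\bbR e^{it\xi}\,\Upsilon_X(\tfrac12+i\xi)\,d\xi
+\sum_{\substack{\zeta\in\calR_X\\ \re\zeta>1/2}}\cosh\bigl((\zeta-\tfrac12)t\bigr)
+\tfrac12m_X(\tfrac12).
\end{equation}
The integral is the Fourier transform of a tempered distribution, and the sum is finite, with
$\zeta$ real.
\end{theorem}

\begin{corollary}\label{wave.cor}
If $\calR_X=\calR_{X'}$, then $\Theta_X=\Theta_{X'}$ for $t\ne0$.
\end{corollary}
\begin{proof}
By (\ref{bk}) and (\ref{factor}), $\Upsilon_X-\Upsilon_{X'}$ is a polynomial, so its Fourier
transform is supported at $t=0$. The other terms of (\ref{stone}) depend only on the resonances.
\end{proof}

For funnel ends the corollary is also immediate from the Poisson formula of Guillop\'e-Zworski
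\cite[Thm.~5.7]{GZ:1997}.

We now cap off the ends. Let $U_a(X):=\{x\in X: d(x,K)<a\}$. On $X-K$, the distance $d(x,K)$ is the
first time at which a unit speed geodesic from $x$ can leave $X-K$, so it is the same function for
all $X\in\calM$. Let $M_0$ be the double of a large region $\{\rho\ge\vep\}\subset X_0$, with any
metric that equals $g_0$ on the first copy of $U_3(X_0)$, and set $V:=M_0-K_0$. For $X\in\calM$,
gluing $U_3(X)$ to $V$ along $U_3(X)-K$ gives a closed connected surface $M_X$.

\begin{lemma}\label{cap.lemma}
On $(-1,1)$, the distribution $\Theta_X-\Theta_{M_X}$ does not depend on $X\in\calM$.
\end{lemma}
\begin{proof}
By finite propagation speed, the wave kernel at $(x,x)$ for $|t|<1$ depends only on the ball
$B(x,1)$. For $x\in U_2(X)$ this ball is the same in $X$ and in $M_X$, so these contributions
cancel. For all other $x$ the ball lies in $X_0-K_0$ or in $V$, and neither depends on $X$.
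\end{proof}

\section{Heat invariants and geodesic loops}\label{loop.sec}

Let $(M,g)$ be a closed surface with curvature $\kappa$. Put
$$
\Lambda:=\max(1,\sup|\kappa|),\qquad r_0:=\pi\Lambda^{-1/2},
$$
and let $\ell$ be the least length of a nonconstant geodesic loop. By Rauch's theorem, $\exp_x$ is a
local diffeomorphism on $B_x:=\{v\in T_xM:|v|<r_0\}$. Klingenberg's lemma (see \cite{Petersen}) gives
\begin{equation}\label{kling}
\inj(M)\ge\min(r_0,\ell/2).
\end{equation}

Give $B_x$ the metric $\exp_x^*g$, for which the linear coordinates are normal coordinates.
Hadamard's construction \cite[\S17.4]{Hormander} provides smooth functions $u_j(x,v)$ on
$\{|v|<r_0\}\subset TM$, with $u_0>0$, such that
$$
E_N(t,x,v):=\mathbf 1_{t>0}\sum_{j=0}^N c_j\,u_j(x,v)\,(t^2-|v|^2)_+^{j-1/2},
\qquad c_j:=\frac{j!}{2\pi(2j)!},
$$
satisfies, on $(-\infty,r_0)\times B_x$,
\begin{equation}\label{hadamard}
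(\del_t^2+P)E_N=\delta_{(0,0)}+c_N\,(Pu_N)\,\mathbf 1_{t>0}\,(t^2-|v|^2)_+^{N-1/2}.
\end{equation}
The $u_j$ solve the same transport equations as the coefficients of the heat parametrix. Hence the
numbers $b_j:=\int_Mu_j(x,0)\,dx$ determine the heat invariants $a_j$, through
\begin{equation}\label{heat}
\tr e^{-t\Delta}\sim\frac1{4\pi t}\sum_{j\ge0}a_jt^j,\qquad
\sum_{j\ge0}a_jt^j=e^{-t/4}\sum_{j\ge0}b_jt^j.
\end{equation}

Let $G(t):=\sin(t\sqrt P)/\sqrt P$, so that $\Theta_M=\del_t\tr G$. We compute $\tr G$ by summing the
parametrix over geodesics, as B\'erard \cite{Berard} did on the universal cover and Li-Wu-Zhou
\cite[\S3]{LWZ} did on tangent balls.

\begin{lemma}\label{trace.lemma}
For $N\ge4$ we have, as distributions on $(0,r_0)$,
\begin{equation}\label{trace}
\tr G(t)=\sum_{j=0}^Nc_jb_j\,t^{2j-1}+L_N(t)+F_N(t),
\end{equation}
where $F_N\in C^{N-4}(-\infty,r_0)$ vanishes for $t\le0$, and $L_N$ is the locally integrable function
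$$
L_N(t):=\int_M\ \sum_{\substack{0<|v|<r_0\\ \exp_xv=x}}E_N(t,x,v)\,dx.
$$
\end{lemma}
\begin{proof}
Define $\tilde E(t,x,y)$ by summing $E_N(t,x,v)$ over all $v\in B_x$ with $\exp_xv=y$. For
$t\le r<r_0$ only the compact set $\{|v|\le r\}$ contributes, and $(x,v)\mapsto(x,\exp_xv)$ is a local
diffeomorphism. So locally this is a finite sum over smooth inverse branches. Since $\exp_x$ is a local
isometry, (\ref{hadamard}) gives
$$
(\del_t^2+P_y)\tilde E=\delta_0(t)\,\delta_x(y)+f,
$$
where $f(t,x,y)$ is of class $C^{N-1}$ and vanishes for $t\le0$. By Duhamel's formula, the kernel of
$G(t)$ for $0<t<r_0$ is $\tilde E-w$, where
$$
w(t):=\int_0^\infty G_y(s)f(t-s)\,ds.
$$
The operators $G_y(s)$ are locally uniformly bounded on each Sobolev space of $M\times M$, and
$t$-derivatives fall on $f$. Thus $w\in H^{N-1}_{\rm loc}\subset C^{N-4}$ as a function of the five
variables $(t,x,y)$, and $w=0$ for $t\le0$.

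Pairing $(t^2-|v|^2)_+^{j-1/2}$ with a test function on $(0,r_0)$ gives a smooth function of $|v|^2$.
After this pairing we may therefore set $y=x$ and integrate over $M$. The vector $v=0$ gives the first
term of (\ref{trace}), the other vectors give $L_N$, and $-w$ gives $F_N$.
\end{proof}

Now $L_N=0$ for $t<\ell$, and $N$ is arbitrary. Hence $\Theta_M$ is smooth on $(0,\min(\ell,r_0))$, and
\begin{equation}\label{expansion}
\Theta_M(t)\sim\sum_{j\ge0}(2j-1)\,c_jb_j\,t^{2j-2}\quad\text{as }t\to0_+.
\end{equation}

\begin{lemma}\label{loop.lemma}
If $\ell<r_0$, then $\Theta_M$ is not smooth near $t=\ell$.
\end{lemma}
\begin{proof}
Take $N=6$. If $\Theta_M$ were smooth near $\ell$, then by (\ref{trace}) $L_N$ would agree almost
everywhere near $\ell$ with a $C^2$ function. That function vanishes for $t<\ell$, so it is
$o((t-\ell)^2)$.

On the other hand, let $t>\ell$ be close to $\ell$. Each nonzero term of $L_N(t)$ has $\ell\le|v|<t$.
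Since $u_0>0$, such a term satisfies
$$
E_N(t,x,v)=(t^2-|v|^2)^{-1/2}\bigl(c_0u_0(x,v)+O(t-\ell)\bigr)\ge1.
$$
So $L_N(t)$ is at least the area of the set of base points of geodesic loops shorter than $t$. Choose a
loop $\exp_{x_0}v_0=x_0$ with $|v_0|=\ell$. As $\exp_{x_0}$ is nonsingular at $v_0$, the implicit
function theorem continues it to a smooth family of loops $\exp_xv(x)=x$ for $x$ near $x_0$, with
$|v(x)|\le\ell+Cd(x,x_0)$. The set of base points thus contains $B(x_0,(t-\ell)/C)$, and
$L_N(t)\ge c(t-\ell)^2$. This is a contradiction.
\end{proof}

\begin{corollary}\label{inj.cor}
Let $\calF$ be a collection of closed surfaces whose wave traces agree on $(0,1)$. Then its members
have the same heat invariants, and there is $T\in(0,1]$ such that every $M\in\calF$ satisfies
$$
\inj(M)\ge\tfrac12T\Lambda^{-1/2}.
$$
\end{corollary}
\begin{proof}
The first claim follows from (\ref{expansion}) and (\ref{heat}), since $(2j-1)c_j\ne0$. The wave trace
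of one chosen member is smooth on some interval $(0,T)$ with $T\le1$, and so the same is true of every
member. Lemma~\ref{loop.lemma} then gives $\ell\ge\min(T,r_0)\ge T\Lambda^{-1/2}$, and we conclude by
(\ref{kling}).
\end{proof}

\section{Isoresonant compactness}\label{cpt.sec}

We use the Cheeger-Gromov theorem in the following form.

\begin{theorem}[{see \cite[Thm.~2.3]{Ham:1995}}]\label{cg.thm}
Let $(M_k,g_k)$ be closed connected manifolds of a fixed dimension, with $\vol\le C$, $\inj\ge c>0$, and
$\sup|\nabla^j\Rm|\le C_j$ for all $j\ge0$. Along a subsequence there are diffeomorphisms
$\varphi_k:M\to M_k$ from a fixed closed manifold such that $\varphi_k^*g_k$ converges in $\cinf$ to a
metric on $M$.
\end{theorem}

(The diameters are bounded here, because balls of a fixed small radius have volume bounded below.) The
hypotheses are supplied by the next proposition, which is proven in \S\ref{curv.sec}.

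\begin{proposition}\label{bounds.prop}
If $\calF$ is a collection of closed surfaces whose wave traces agree on $(0,1)$, then $\vol(M)$,
$1/\inj(M)$, and $\sup|\nabla^k\kappa|$ for each $k\ge0$ are bounded over $M\in\calF$.
\end{proposition}

In particular, this reproves the compactness theorem of \cite{OPS} for closed surfaces.

\subsection{Convergence of the metrics}

\begin{proof}[Proof of Theorem~\ref{2d.thm}]
Take a sequence $X_k$ in $\calA$. By Corollary~\ref{wave.cor} and Lemma~\ref{cap.lemma}, the wave traces
of $M_k:=M_{X_k}$ agree on $(0,1)$. By Proposition~\ref{bounds.prop} and Theorem~\ref{cg.thm}, along a
subsequence there are diffeomorphisms $\varphi_k:M\to M_k$ whose pulled back metrics $h_k$ converge to
a metric $h$. It remains to remove the caps.

Every $M_k$ contains $V$, and $\iota_k:=\varphi_k^{-1}|_V$ is an isometric embedding of $V$ into
$(M,h_k)$. The first derivatives of $\iota_k$ are therefore bounded. The transformation law for
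Christoffel symbols then bounds all higher derivatives on compact sets. A subsequence converges in
$\cinf_{\rm loc}$ to a local isometry $\iota:V\to(M,h)$. For $x\in V$ and small $\vep$, the map $\iota_k$
takes $B(x,\vep)$ onto an $h_k$-ball of radius $\vep$, so points outside $B(x,\vep)$ stay at distance at
least $\vep$ from $\iota_k(x)$. Hence $\iota$ is injective, and we use it to regard $V$ as an open subset
of $M$.

Let $V'$ be the compact set $M_0-U_1(X_0)\subset V$, and choose $\chi\in\cinf_0(V)$ equal to $1$ near
$V'$. The maps
$$
\psi_k(x):=\exp_x\bigl(\chi(x)\exp_x^{-1}\iota_k(x)\bigr),
$$
formed with $h$ and extended by the identity, tend to the identity in $\cinf(M,M)$. They are thus
diffeomorphisms for large $k$, and they equal $\iota_k$ on $V'$. After replacing $\varphi_k$ by
$\varphi_k\circ\psi_k$, we still have $h_k\to h$, and now $\varphi_k$ is the identity on $V'$.

Remove the cap $M_0-U_3(X_0)\subset V'$ from $M$, and attach $X_0-U_3(X_0)$ in its place. The result is a
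surface $(X,g)\in\calM$, with $K=M-V$. Each $\varphi_k$ extends by the identity to a diffeomorphism
$X\to X_k$, and $\varphi_k^*g_k\to g$.
\end{proof}

\subsection{Resonances of the limit}\label{closed.sec}

We add a proof that $\calR_X=\calR_{X_1}$, which is not needed elsewhere. Given $a>1$, cap off the
surfaces beyond $U_{3a}$, so that Lemma~\ref{cap.lemma} holds on $(-a,a)$. The capped metrics converge,
so by min-max the ratios of their nonzero eigenvalues to those of the limit tend uniformly to $1$. By
Weyl's law their wave traces converge as distributions. Hence $\Theta_{X_k}\to\Theta_X$ on $(-a,a)$ for
every $a$, and by Corollary~\ref{wave.cor} the difference $\Theta_X-\Theta_{X_1}$ is supported at $t=0$.

Now compare the formulas (\ref{stone}) for $X$ and $X_1$. The sums of hyperbolic cosines differ by a
tempered distribution, so they are equal. Since $|\tau|=1$ on $\re s=\frac12$, the function
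$\Upsilon_X-\Upsilon_{X_1}$ is smooth on that line. Inverting the Fourier transform shows that
$m_X(\frac12)=m_{X_1}(\frac12)$ and that $\Upsilon_X-\Upsilon_{X_1}$ is a polynomial. There are no other
resonances on $\re s=\frac12$ \cite{MM, Mazzeo}, so the multiplicities agree for $\re\zeta\ge\frac12$. By
(\ref{bk}) and (\ref{factor}) the differences $m(\zeta)-m(1-\zeta)$ agree as well, and so
$m_X=m_{X_1}$ everywhere.

\section{Curvature estimates}\label{curv.sec}

Two classical facts are needed. The first is the form of the heat invariants of a closed surface
\cite[Appendix]{OPS}, \cite{BGO}. We have $a_0=\vol(M)$ and, for $k\ge0$,
\begin{equation}\label{leading}
a_{k+2}=\gamma_k\int_M|\nabla^k\kappa|^2+\int_MQ_k,
\end{equation}
with $\gamma_k\ne0$ a universal constant. Here $Q_0=0$, and $Q_k$ is a universal linear combination of
complete contractions of tensors
\begin{equation}\label{term}
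\nabla^{i_1}\kappa\otimes\dots\otimes\nabla^{i_p}\kappa,\qquad p\ge3,\quad
\sum_{\nu=1}^p(i_\nu+2)=2k+4.
\end{equation}
The second is Hamilton's inequality \cite[Cor.~12.6]{Ham:1982}. For a tensor $A$ on a closed manifold
and $1\le i\le m$,
\begin{equation}\label{hamilton}
\norm{\nabla^iA}_{2m/i}\le C\,\norm{A}_\infty^{1-i/m}\,\norm{\nabla^mA}_2^{i/m},
\end{equation}
where $C$ depends only on $m$, the dimension, and the rank of $A$.

Let $\calF$ be as in Proposition~\ref{bounds.prop}. By Corollary~\ref{inj.cor} the $a_j$ are constant on
$\calF$. The constants below may depend on $k$, on the $a_j$, and on $T$, but not on $M\in\calF$.

\begin{lemma}\label{L2.lemma}
For every $k\ge0$ we have $\norm{\nabla^k\kappa}_2^2\le C\Lambda^k$.
\end{lemma}
\begin{proof}
A term (\ref{term}) contains $2m$ derivatives in all, where $m=k+2-p<k$. At most one $i_\nu$ exceeds
$m$, and integrating by parts $i_\nu-m$ times reduces us to terms with every $i_\nu\le m$. Apply
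H\"older's inequality with exponents $2m/i_\nu$, taking the sup norm when $i_\nu=0$, and then
(\ref{hamilton}). The integral of the term is bounded by
$$
C\,\norm{\kappa}_\infty^{p-2}\,\norm{\nabla^m\kappa}_2^2\le C\Lambda^{k-m}\,\norm{\nabla^m\kappa}_2^2.
$$
When $m=0$ this bound holds trivially. So (\ref{leading}) gives
$$
\norm{\nabla^k\kappa}_2^2\le C+C\sum_{0\le m<k}\Lambda^{k-m}\,\norm{\nabla^m\kappa}_2^2,
$$
and the lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounds.prop}]
The area is $a_0$. By Lemma~\ref{L2.lemma} and (\ref{hamilton}) with $i=k$, $m=2k$,
\begin{equation}\label{L4}
\norm{\nabla^k\kappa}_4\le C\Lambda^{1/2}\,\norm{\nabla^{2k}\kappa}_2^{1/2}\le C\Lambda^{(k+1)/2},
\end{equation}
where the first inequality is trivial for $k=0$.

Let $\delta:=\frac12T\Lambda^{-1/2}$. Then $\delta\le\inj(M)$ by Corollary~\ref{inj.cor}, and
$\delta^2|\kappa|\le\frac14$. By Rauch's theorem, normal coordinates on any ball of radius $\delta$ are
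bi-Lipschitz with constant $2$. Morrey's inequality on a Euclidean disk of radius $\delta$ therefore
gives, for Lipschitz functions $f$ on $M$,
\begin{equation}\label{morrey}
\sup|f|\le C\bigl(\delta^{-1/2}\norm{f}_4+\delta^{1/2}\norm{\nabla f}_4\bigr).
\end{equation}
Take $f=|\nabla^k\kappa|$, so that $|\nabla f|\le|\nabla^{k+1}\kappa|$ almost everywhere. By (\ref{L4}),
\begin{equation}\label{sup}
\sup|\nabla^k\kappa|\le C\Lambda^{k/2+3/4}.
\end{equation}
The case $k=0$ gives $\Lambda\le1+C\Lambda^{3/4}$, so $\Lambda$ is bounded on $\calF$. The remaining
bounds now follow from (\ref{sup}) and Corollary~\ref{inj.cor}.
\end{proof}

\section{Isophasal compactness in dimension three}\label{3d.sec}

In dimension three we take $P:=\Delta-1$ and $\Lambda:=\max(1,\sup|\Rm|)$. Formulas (\ref{bk}) and
(\ref{stone}) are proven in \cite{Borthwick} in every dimension. Here they hold with the critical line
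moved to $\re s=1$ and with $\Upsilon_X(s):=(2s-2)\otr[R_X(s)-R_X(2-s)]$. Two members of $\calM$ have the
same scattering phase when their relative determinant $\tau$ equals $1$ on the critical line.

\begin{proof}[Proof of Theorem~\ref{3d.thm}]
For $X,X'\in\calA$, (\ref{bk}) gives $\Upsilon_X=\Upsilon_{X'}$, so $\Theta_X-\Theta_{X'}$ is smooth on
$\bbR$ by (\ref{stone}). By Lemma~\ref{cap.lemma}, the wave traces of the closed manifolds $M_X$ differ by
smooth functions on $(-1,1)$. Three steps of the earlier argument need to be adjusted.

First, the heat invariants agree. In the identity
$$
\tr e^{-\vep P}=(4\pi\vep)^{-1/2}\int_\bbR e^{-t^2/4\vep}\,\Theta_M(t)\,dt,
$$
the part away from $t=0$ is $O(\vep^\infty)$, and a smooth function contributes only integer powers of
$\vep$. The heat expansion contains only the powers $\vep^{j-3/2}$, so its coefficients are the same for
all $M_X$.

Second, the parametrix is now a sum of positive constants times $u_j\,\chi_+^{j-1}(t^2-|v|^2)$, where
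$\chi_+^{-1}$ is the Dirac mass and $\chi_+^j(s)=\mathbf 1_{s>0}\,s^j/j!$ for $j\ge0$
\cite[\S17.4]{Hormander}. The proof of Lemma~\ref{trace.lemma} writes $\tr G$ on $(0,r_0)$ as the sum of a
polynomial, the loop term $L_N$, and a remainder with as many derivatives as we wish. Integrating $L_N$
once in the variable $t^2$ replaces $\chi_+^{j-1}$ by $\chi_+^j$. The resulting function vanishes for
$t<\ell$. For $t$ slightly above $\ell<r_0$, each of its nonzero terms exceeds a positive constant. As in
Lemma~\ref{loop.lemma}, it is then at least $c(t-\ell)^3$, and so it is not $C^3$. Thus
Lemma~\ref{loop.lemma} holds, and with it the bound on $\inj$ in Corollary~\ref{inj.cor}.

Third, we replace $\kappa$ by $\Rm$ in \S\ref{curv.sec}. By \cite{BGO}, the leading term of
(\ref{leading}) becomes a nonzero multiple of
$$
\int_M\bigl((k^2+3k+1)\,|\nabla^k\scal|^2+2\,|\nabla^k\Ric|^2\bigr).
$$
This controls $\norm{\nabla^k\Rm}_2^2$, because $\Ric$ determines $\Rm$ linearly in dimension three. So
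Lemma~\ref{L2.lemma} and (\ref{L4}) are unchanged. The powers of $\delta$ in (\ref{morrey}) become $-3/4$
and $1/4$, which turns (\ref{sup}) into $\sup|\nabla^k\Rm|\le C\Lambda^{k/2+7/8}$. Again $\Lambda$ is
bounded, and the proof of Theorem~\ref{2d.thm} applies as written.
\end{proof}

\end{document}
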